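\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathptmx}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}
\title[Liouville systems with multiple bubbles]{Multiple bubbles of Liouville
systems at critical parameters: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider blowup solutions of the Liouville system
$$
\Delta_g u_i+\sum_{j=1}^n a_{ij}\rho_j\left(\frac{h_je^{u_j}}{\int_M h_je^{u_j}}-1\right)=0
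$$
on a closed surface, with parameters $\rho^k$ tending to a critical hypersurface
$\Gamma_N$. Huang and Zhang stated that the $N$ bubbles have comparable heights
and almost equal masses, and gave the leading term of the distance from $\rho^k$
to $\Gamma_N$. We treat these questions under the same hypotheses using Green's
formula, the Pohozaev identity and one linear estimate at the limit profile. The
comparison of heights holds as stated. The mass estimate and the two formulas for
the leading term are false as stated, because a term is missing. We compute this
term, prove the corrected formulas on both sides of $\Gamma_N$, determine when
the term is negligible, and give counterexamples to the original statements.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected surface of area one and let $I=\{1,\dots,n\}$.
This article is about blowup solutions of
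\begin{equation}\label{sys}
\Delta_g u_i+\sum_{j=1}^n a_{ij}\rho_j\left(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}dV_g}-1\right)=0,
\qquad i\in I,
\end{equation}
where the functions $h_i$ and the constants $\rho_i$ are positive. The matrix
$A=(a_{ij})$ and its inverse $(a^{ij})$ are subject to the conditions of Lin and
Zhang \cite{LZ2}:
\begin{align*}
&(H1):\quad A=A^T,\quad a_{ij}\ge0,\quad \det A\ne0,\quad A\text{ is irreducible};\\
&(H2):\quad a^{ii}\le0,\quad a^{ij}\ge0\ \ (i\ne j),\quad \textstyle\sum_ja^{ij}\ge0 .
\end{align*}
For a positive integer $N$ put
$$
P(\sigma)=4\sum_i\sigma_i-\sigma\cdot A\sigma,\qquad
\Lambda_I(\rho)=P\Big(\frac{\rho}{2\pi N}\Big),\qquad
\Gamma_N=\{\rho:\ \rho_i>0,\ \Lambda_I(\rho)=0\}.
$$
The hypersurface $\Gamma_N$ separates a region $\cO_{N-1}$, where $\Lambda_I>0$,
from a region $\cO_N$, where $\Lambda_I<0$.

Lin and Zhang \cite{LZ1,LZ2} proved a priori estimates inside these regions and
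computed the degree there. To cross $\Gamma_N$ one needs the leading term of
$\Lambda_I(\rho^k)$ along blowup solutions. It was studied by Chen and Lin
\cite{CL} for the single equation, by Lin and Zhang \cite{LZ3} for $N=1$, and by
Huang and Zhang \cite{HZ} for all $N$. The results of \cite{HZ} are used in the
work of Cheng, Li and Zhang \cite{CLZ} on local uniqueness. The closest work to
ours is the recent paper of Ahmedou, Fey, Hu and Zhang \cite{AFHZ}. Using a mass
variance identity, they obtain the leading term for $N>1$ when the $h_i$ are
fixed, a reduced functional is Morse, and $\rho^k\in\cO_{N-1}$. Both \cite{HZ}
and \cite{AFHZ} rest on the refined expansions of a single bubble in \cite{LZ3}.

Our purpose is to give a short proof, without those expansions, under the full
hypotheses of \cite{HZ}. One qualification must be made at once.
\emph{Theorems 1.2, 1.3, 1.4 and 1.6 of \cite{HZ} are false as stated}; see
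Theorem \ref{ex} below. We prove Theorem 1.1 of \cite{HZ} unchanged, and we prove
the other theorems in corrected form. Our Theorems 1.1--1.6 are numbered to
match. All references to \cite{HZ} are to the arXiv text of January 2021; we
make no claim about the later journal version.

Let $u^k$ be blowup solutions of \eqref{sys} with coefficients $h_i^k$ and
parameters $\rho^k\to\rho\in\Gamma_N$. Set
$$
\sigma=\frac{\rho}{2\pi N},\qquad m_i=(A\sigma)_i,\qquad m=\min_im_i,\qquad
\mu=(m_1-2,\dots,m_n-2).
$$
Every $m_i$ exceeds $2$ \cite{LZ2}, and $\sum_i\sigma_i(m_i-4)=0$. So either
$2<m<4$, or all $m_i$ equal $4$, in which case $\rho$ is called $Q_N$.
Throughout we assume $(H1)$, $(H2)$ and
\begin{equation}\label{hyp}
\frac1C\le h_i^k\le C,\qquad \|h_i^k\|_{C^3(M)}\le C,\qquad
|\rho^k-\rho|\le C|\Lambda_I(\rho^k)|.
\end{equation}
In \cite{HZ} the last condition is replaced by
\begin{equation}\label{ratio}
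\frac{\rho_i^k-\rho_i}{\rho_j^k-\rho_j}\sim1\quad\text{for all }i,j,
\end{equation}
where $\sim$ means that the quotient of the two sides lies between positive
constants. This is stronger, since $\nabla P(\sigma)=-2\mu$ has negative
components.

We normalize $\int_Mh_i^ke^{u_i^k}dV_g=1$ and write
$f_i=\rho_i^kh_i^ke^{u_i^k}$. From now on the index $k$ is mostly omitted; the
objects $\rho,\sigma,m_i,\mu$, and $V,\beta$ below, do not depend on it. Along a
subsequence there are exactly $N$ blowup points (Theorem A in Section 2). Let
$M_{k,t}$ be the maximum of $\max_iu_i$ near the $t$-th of them, attained at
$p_t=p_t^k$. The first result compares the heights.

\begin{thm}\label{height}
$|M_{k,s}-M_{k,t}|=O(1)$ for all $s,t\in\{1,\dots,N\}$.
\end{thm}

As in \cite[Section 2]{HZ} we measure the scales by the densities:
$$
\epsilon_t=\big(\max_if_i(p_t)\big)^{-1/2},\qquad
L_t=\log\frac1{\epsilon_t}=\frac12M_{k,t}+O(1).
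$$
Label the points so that $\epsilon:=\epsilon_1$ is the smallest scale, and put
$$
L=L_1,\qquad \tau=\epsilon^{m-2}\ \text{ if }m<4,\qquad \tau=\epsilon^2L\ \text{ if }m=4 .
$$
Around $p_t$ take coordinates $x$ in which $g=e^{\phi}|dx|^2$ and
$\phi(0)=|\nabla\phi(0)|=0$. Then $\Delta\phi=-2Ke^\phi$, with $K$ the Gauss
curvature. Let $B_t=\{|x|<r_0\}$, where $r_0$ is fixed and so small that the
disks $2B_t$ are disjoint. The local masses are the vectors
$$
\sigma^t=\frac1{2\pi}\int_{B_t}f\,dV_g .
$$
Let $G$ be the Green's function of $-\Delta_g$ with mean zero. For $x\in B_t$
let $G^*(x,p_s)$ be $G(x,p_s)$ if $s\ne t$ and $G(x,p_t)+\frac1{2\pi}\log|x|$ if
$s=t$. Define
$$
\cH_i^t(x)=\log h_i(x)+2\pi m_i\sum_{s=1}^NG^*(x,p_s),\qquad
H_i^t=\cH_i^t(p_t),\qquad \bar H=\frac1N\sum_tH^t .
$$
On $\R^n$ we use the form $\ip{\xi}{\zeta}=\xi\cdot A^{-1}\zeta$. It is positive
on $\mu$ and negative definite on $\mu^\perp$ (Lemma \ref{sign}). Put
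$$
X^t=H^t-\bar H-\frac{\ip{\mu}{H^t-\bar H}}{\ip\mu\mu}\,\mu,\qquad
\cE=-\frac1N\sum_t\ip{X^t}{X^t}.
$$
Thus $\cE\ge0$, and $\sqrt\cE$ is comparable to $\max_t|X^t|$. It vanishes
exactly when all differences $H^t-H^s$ are multiples of $\mu$. The second result
determines the local masses.

\begin{thm}\label{mass}
For all $s,t$,
\begin{align*}
A(\sigma^t-\sigma)&=-\frac{X^t}L+O\Big(\frac{\sqrt\cE}{L^2}+\tau\Big),\\
L_t-L_s&=-\frac{\ip\mu{H^t-H^s}}{\ip\mu\mu}+O\Big(\frac{\sqrt\cE}{L}+\tau L\Big).
\end{align*}
In particular the estimate $\max_{s,t}|\sigma^t-\sigma^s|=O(\tau)$ of \cite{HZ}
holds if and only if $\sqrt\cE=O(\tau L)$.
\end{thm}

To state the leading terms, let $V$ be the radial solution of
\begin{equation}\label{entire}
-\Delta V_i=\sum_ja_{ij}e^{V_j}\ \text{ in }\R^2,\qquad
\frac1{2\pi}\int_{\R^2}e^{V_i}=\sigma_i,\qquad \max_iV_i(0)=0 .
\end{equation}
It exists by \cite{CSW} and is unique by \cite[Theorem 1.1]{LZ1}. Let
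$$
\beta_i=V_i(0)+\sum_ja_{ij}\int_0^\infty e^{V_j(r)}r\log r\,dr,\qquad
I_1=\{i:\ m_i=m\}.
$$
The constant $\beta_i$ is written $D_i-\alpha_i$ in \cite{HZ}. The next two
theorems are the main ones.

\begin{thm}\label{lead1}
If $\rho\ne Q_N$, then
$$
\Lambda_I(\rho^k)=-\Big(1+O\Big(\frac1L\Big)\Big)\frac{\cE}{L^2}
+\big(2D+o(1)\big)\frac{\epsilon^{m-2}}N,
$$
where, with $W_i=h_i\exp\big(2\pi m\sum_sG(\cdot,p_s)\big)$,
$$
D=\sum_{i\in I_1}e^{\beta_i-H_i^1}\lim_{\delta\to0}\bigg(\delta^{2-m}\sum_te^{H_i^t}
-\frac{m-2}{2\pi}\int_{M\setminus\bigcup_tB(p_t,\delta)}W_i\,dV_g\bigg).
$$
\end{thm}

This $D$ is the quantity of \cite{HZ}, whose weights $c_t$ are
$e^{H_i^t-H_i^1}$. The factor $2$ appears in the proof given there, though not in
the statement.

\begin{thm}\label{lead2}
If $\rho=Q_N$, then
$$
\Lambda_I(\rho^k)=-\Big(1+O\Big(\frac1L\Big)\Big)\frac{\cE}{L^2}
-\frac4N\sum_{i,t}b_{it}\,\epsilon_t^2L+O(\epsilon^2),
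$$
where
$$
b_{it}=\frac{e^{\beta_i}}4\Big(\Delta\log h_i(p_t)-2K(p_t)+8\pi N+|\nabla\cH_i^t(p_t)|^2\Big).
$$
\end{thm}

The factor $1/N$, the scales $\epsilon_t$ and the coefficients of $K$ and $N$
differ from those printed in \cite{HZ}. For a single equation they agree with
\cite{CL}. The new term in both theorems is never positive. So the application
made in \cite{HZ} survives: there is no such blowup from $\cO_{N-1}$ if
$D\le-c<0$, respectively if all $b_{it}\ge c>0$.

The fifth result locates the blowup points. The weights $\rho_i$ are missing from
the corresponding statement in \cite{HZ}.

\begin{thm}\label{loc}
For each $t$, $\ \sum_i\rho_i\nabla\cH_i^t(p_t)=O\big(\sqrt\cE/L+\tau\big)$.
\end{thm}

Theorem 1.6 of \cite{HZ} asserts that $H^t-H^s=O(\tau)$. Whenever this is true we
have $\cE=O(\tau^2)$, every term containing $\cE$ above is absorbed by the
errors, and we recover the conclusions of \cite{HZ} with the constants corrected.
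What can be proved in this direction is the following alternative. Let
$$
\mathcal F(p_1,\dots,p_N)=\sum_{i,t}\rho_i\Big(\log h_i(p_t)+\pi m_i\sum_sG^*(p_t,p_s)\Big).
$$

\begin{thm}\label{alt}
Suppose that the $h_i$ do not depend on $k$ and that the limit of
$(p_1,\dots,p_N)$ is a nondegenerate critical point of $\mathcal F$. Then either
$\cE=O(\tau^2)$, or $\cE\to\cE^*>0$ and $L^2\Lambda_I(\rho^k)\to-\cE^*$. If
$\Lambda_I(\rho^k)\ge0$, the first case occurs.
\end{thm}

This recovers the expansion of $\Lambda_I(\rho^k)$ in the setting of \cite{AFHZ}.
The last result shows that the new term cannot be dropped.

\begin{thm}\label{ex}
Let $n=N=2$, $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\rho\in\Gamma_2$. There are blowup solutions satisfying \eqref{hyp} and
\eqref{ratio}, with $\rho^k\to\rho$, of each of the following kinds.
\begin{itemize}
\item[(1)] $\rho^k\in\cO_2$, $-\Lambda_I(\rho^k)\sim L^{-2}$ and
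$|\sigma^1-\sigma^2|\sim L^{-1}$. On the round sphere the $h_i$ can be taken
smooth and independent of $k$.
\item[(2)] If $\rho\ne Q_2$: $\rho^k\in\cO_1$ and
$|\sigma^1-\sigma^2|^2\sim\cE/L^2\sim\epsilon^{m-2}$.
\end{itemize}
\end{thm}

The step that fails in \cite{HZ} is in the proof of Proposition 3.1. Two
concentrated radial solutions are compared there on a fixed disk with a constant
independent of their height, whereas the constant grows like $L$.

The idea of our proof is as follows. The function $P$ is quadratic, so
$\Lambda_I(\rho^k)$ is the mean of the numbers $P(\sigma^t)$, plus the variance
of the $\sigma^t$, plus a contribution from outside the disks. This is the
variance identity of \cite{AFHZ}. Any error which is small compared with the
variance can be absorbed by it. We therefore need not approximate each bubble by
its own entire solution, and we compare all bubbles with the one fixed profile
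$V$. No family of entire solutions, mass map or harmonic correction enters the
proofs of Theorems \ref{height}--\ref{alt}. The proof of Theorem \ref{height} is
a shortened form of the one in \cite{HZ}. As far as we know, the explicit term
$\cE/L^2$ in this generality and the examples are new.

Section 2 contains the local representation and the linear estimate. In Section 3
we compare the bubbles and prove Theorems \ref{height}, \ref{mass} and \ref{loc}.
The leading terms and Theorem \ref{alt} are obtained in Section 4, and the
examples are constructed in Section 5.

\section{Representation around a blowup point}

Fix $t$. Products and exponentials of vectors are taken componentwise. In the
coordinates of $B_t$ put
$$
F=fe^\phi,\qquad v(y)=\log F(\epsilon_ty)+2\log\epsilon_t,\qquad |y|\le R:=r_0/\epsilon_t,
$$
and let $\chi$ be the indicator function of $\{|y|<R\}$. The only information on
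blowup that we import is the following qualitative description. It is also the
starting point of \cite{HZ}.

\begin{thmA}[Lin--Zhang \cite{LZ1,LZ2}]
Along a subsequence, $u^k$ has exactly $N$ blowup points, and $f\to0$ locally
uniformly away from them. At each of them $\sigma^t\to\sigma$, and $v\to V$ in
$C^2_{loc}(\R^2)$, where $V$ is the solution of \eqref{entire}.
\end{thmA}

We work along this subsequence. Note that $v\le C$ by the choice of $p_t$. Let
$\mu^t$ be the vector with components $(A\sigma^t)_i-2$, let
$\bar u=\int_Mu\,dV_g$, and define
$$
\cK w(y)=-\frac1{2\pi}A\int_{\R^2}\log|y-z|\,w(z)\,dz .
$$
The function $\gamma(x,z)=G(x,z)+\frac1{2\pi}\log|x-z|$ is smooth on
$2B_t\times2B_t$. Green's formula $u=\bar u+A\int_MG(\cdot,z)f\,dV_g$ gives
\begin{equation}\label{rep}
\log F=\Psi+\cK(F1_{B_t})\quad\text{in }B_t,
\end{equation}
where
\begin{equation}\label{Psi}
\Psi=\bar u+\log(\rho^kh)+\phi+A\int_{B_t}\gamma(\cdot,z)f\,dV_g
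+A\int_{M\setminus B_t}G(\cdot,z)f\,dV_g .
\end{equation}
Since $f$ has bounded mass and is bounded on $2B_t\setminus B_t$, the function
$\Psi-\bar u$ is bounded in the norm
$$
\|\cdot\|_B=\|\cdot\|_{C^1(\bar B_t)}+\|\cdot\|_{C^3(\frac12\bar B_t)} .
$$
This norm controls, on all of $B_t$, the remainders in the first order Taylor
expansions at $0$ of a function and of its gradient. With $\psi=\Psi-\Psi(0)$,
rescaling \eqref{rep} yields
\begin{equation}\label{repv}
v=\beta^t+\psi(\epsilon_ty)+\cK(\chi e^v),\qquad \beta^t:=\Psi(0)+L_t\mu^t .
\end{equation}

Next differentiate \eqref{rep}:
$$
\nabla F_i=F_i\nabla\psi_i-\frac{F_i}{2\pi}\sum_ja_{ij}\int_{B_t}\frac{x-z}{|x-z|^2}F_j(z)\,dz .
$$
Multiply by $x$, or by a constant vector, integrate over $B_t$, sum in $i$, and
symmetrize the double integral in $(x,i)$ and $(z,j)$. This familiar device (see
e.g.\ \cite{SS}) gives the Pohozaev identities
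\begin{align}
\pi P(\sigma^t)&=\sum_i\Big(r_0\int_{\partial B_t}F_i-\int_{B_t}F_i\,x\cdot\nabla\psi_i\Big),\label{poh}\\
\sum_i\int_{B_t}F_i\nabla\psi_i&=\sum_i\int_{\partial B_t}F_i\,\frac x{r_0}.\label{poh2}
\end{align}

Fix $0<\theta<\min(1,m-2)$. If $|w|\le C(1+|y|)^{-2-\theta}$, then $\cK w$ is
bounded for $|y|\le1$, and the substitution $z=|y|z'$ shows that
\begin{equation}\label{pot}
\cK w(y)=-\frac{\log|y|}{2\pi}A\int w+O(|y|^{-\theta}),\qquad |y|\ge1 .
\end{equation}

\begin{lem}\label{rough}
We have $v_i=-(\mu_i^t+2)\log(1+|y|)+O(1)$ for $|y|\le R$. Moreover
$\beta^t\to\beta$ and $P(\sigma^t)=O(\epsilon_t^\theta)$. The profile satisfies
$V=\beta+\cK e^V$, and
\begin{equation}\label{tail}
V_i(r)=-m_i\log r+\beta_i+O(r^{-\theta}),\qquad r\ge1 .
\end{equation}
\end{lem}

\pf{Lemma \ref{rough}}
By \eqref{repv},
$$
v_i(y)\le C+\frac1{2\pi}\sum_ja_{ij}\int_{|z|<R}\log\frac{|z|}{|y-z|}\,e^{v_j(z)}dz .
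$$
Given $\delta>0$, Theorem A provides $R_0$ such that the mass of $\chi e^{v}$
outside $\{|z|\le R_0\}$ is less than $\delta$ for large $k$. Let $|y|\ge2R_0$.
The kernel is at most $\log(2R_0/|y|)$ for $|z|\le R_0$, and at most
$\log(1+|y|)+\log^+(1/|y-z|)$ for all $z$. As $v\le C$, we get
$v_i\le-(m_i-C\delta)\log|y|+C_\delta$. Hence $e^v\le C(1+|y|)^{-2-\theta}$.

Dominated convergence in \eqref{repv}, first at $y=0$, now gives
$\beta^t\to\beta$ and $V=\beta+\cK e^V$. The expansions of $v$ and $V$ follow
from \eqref{pot}. Finally, both terms on the right of \eqref{poh} are
$O(\epsilon_t^\theta)$. \done

For the linear estimate set
$$
\ell(y)=\log(2+|y|),\qquad \|w\|_*=\sup|w|+\int_{\R^2}\ell\,|w| ,
$$
so that $|\cK w|\le C\|w\|_*\,\ell$ and $|\nabla\cK w|\le C\|w\|_*$. The next
lemma is a form of the nondegeneracy of $V$, which is due to Lin and Zhang
\cite{LZ1,LZ3}. We include a proof by the classical Perron--Frobenius argument.
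The functions $q_i$ in it are taken from \cite{LZ1}.

\begin{lem}\label{lin}
Let $i_0,i_1\in I$, $c\in\R^n$ and $\|w\|_*<\infty$. If $\xi=c+\cK w$ and
$w=e^V\xi+E$, then
$$
|c|+\|w\|_*\le C\Big(\|E\|_*+\Big|\int w\Big|+|\nabla\xi_{i_0}(0)|+|\xi_{i_1}(0)|\Big),
$$
with $C$ depending only on $A$ and $V$.
\end{lem}

\pf{Lemma \ref{lin}}
Otherwise there is a sequence with $|c|+\|w\|_*=1$ along which the right side
tends to zero. Since $|\xi|\le C\ell$ and $|\nabla\xi|\le C$, along a subsequence
$c$ converges, $\xi$ converges locally uniformly, and $w=e^V\xi+E$ converges in
$\|\cdot\|_*$. The limit is a nontrivial solution of
$$
\xi=c+\cK(e^V\xi),\qquad \int e^V\xi=0,\qquad \nabla\xi_{i_0}(0)=0,\qquad \xi_{i_1}(0)=0 .
$$
It is bounded by \eqref{pot}. We show that $\xi=0$, a contradiction.

Let $Y(r)$ be an angular Fourier coefficient of $\xi$ of order $d\ge1$. Writing
$r_<$ and $r_>$ for the smaller and the larger of $r$ and $s$, we have
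$$
Y=T_dY,\qquad (T_dY)(r):=\frac1{2d}\int_0^\infty\Big(\frac{r_<}{r_>}\Big)^dA(e^VY)(s)\,s\,ds .
$$
The operator $T_1$ is symmetric for the pairing
$\int_0^\infty Y\cdot e^V\tilde Y\,r\,dr$. It fixes the positive function
$Z=-V'$, as one sees by differentiating $V=\beta+\cK e^V$. Pairing the
componentwise inequality $|Y|\le d^{-1}T_1|Y|$ with $Z$ shows that $Y=0$ if
$d\ge2$, and that $|Y|=T_1|Y|$ if $d=1$. In the latter case $|Y_i|/r$ is bounded
away from zero near $r=0$, unless $Y_j\equiv0$ for all $j$ with $a_{ij}>0$. We
know that $Y_{i_0}=o(r)$. Starting from $i=i_0$ and using irreducibility, we get
$Y=0$. So $\xi$ is radial.

Now put $q(r)=\int_0^re^V\xi\,s\,ds$ and $S(r)=\int_0^re^Vs\,ds$. Then
$dq_i/dS_i=\xi_i$ and $r\xi'=-Aq$. As a function of $S_i\in[0,\sigma_i]$, $q_i$
vanishes at both ends. The Green's function of this interval gives
$$
q=T_0q,\qquad (T_0q)_i(r):=\int_0^\infty S_i(r_<)\Big(1-\frac{S_i(r_>)}{\sigma_i}\Big)(Aq)_i(s)\,\frac{ds}s .
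$$
The same computation for the solution $2+rV'$ of the linearized system shows that
$T_0$ fixes the positive function $r^2e^V$. Also $T_0$ is symmetric for the
pairing $\int_0^\infty q\cdot A\tilde q\,dr/r$. These integrals converge, because
the functions involved are $O(r^2)$ at $0$ and $O(r^{-\theta})$ at infinity. As
before we get $|q|=T_0|q|$. So $|q_i|/r^2$ is bounded away from zero near $r=0$,
unless $q_j\equiv0$ for all $j$ with $a_{ij}>0$. Since $q_{i_1}=o(r^2)$, we
conclude that $q=0$, and hence $\xi=0$. \done

\section{Comparison of bubbling magnitudes and masses}

Put $\kappa=4\sum_{i,j}a^{ij}$. Expanding the form gives
\begin{equation}\label{quad}
\ip{\mu^t}{\mu^t}=\kappa-P(\sigma^t),\qquad \ip\mu\mu=\kappa .
\end{equation}

\begin{lem}\label{sign}
We have $\kappa>0$, and $\ip\cdot\cdot$ is negative definite on $\mu^\perp$.
\end{lem}

\pf{Lemma \ref{sign}}
The row sums of $A^{-1}$ are nonnegative and not all zero, so $\kappa>0$. The
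largest eigenvalue $\lambda_1$ of $A$ is simple and has a positive eigenvector.
This is also an eigenvector of $A^{-1}+c\,\mathrm{Id}$, which has nonnegative
entries for large $c$. Hence $1/\lambda_1$ is the largest eigenvalue of $A^{-1}$,
and $A$ has no eigenvalue in $(0,\lambda_1)$. So the form has signature
$(1,n-1)$, and it is positive on $\mu$. \done

\pf{Theorem \ref{height}}
By \eqref{repv} and Lemma \ref{rough},
\begin{equation}\label{match0}
L_t\mu^t=-\bar u+O(1).
\end{equation}
Together with \eqref{quad} and $P(\sigma^t)=O(\epsilon_t^\theta)$, this gives
$\ip{\bar u}{\bar u}=\kappa L_t^2+O(L_t)$ for every $t$. Therefore
$|L_t^2-L_s^2|\le C(L_t+L_s)$, that is, $|L_t-L_s|\le C$. \done

Let $M_0=M\setminus\bigcup_tB_t$, let $\bar\mu$ be the mean of the $\mu^t$, and
put
$$
\sigma^0=\frac1{2\pi N}\int_{M_0}f\,dV_g,\qquad \eta=\max_t|\mu^t-\mu| .
$$
Since $\rho^k/(2\pi N)=\frac1N\sum_{t=1}^N\sigma^t+\sigma^0$ and $P$ is
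quadratic,
\begin{equation}\label{var}
\Lambda_I(\rho^k)=\frac1N\sum_{t=1}^N\Big(\ip{\mu^t-\bar\mu}{\mu^t-\bar\mu}+P(\sigma^t)\Big)
-2\bar\mu\cdot\sigma^0-\sigma^0\cdot A\sigma^0 .
\end{equation}
The last condition in \eqref{hyp} then gives
\begin{equation}\label{mean}
|\bar\mu-\mu|\le C\Big(\max_t|\mu^t-\bar\mu|^2+\max_t|P(\sigma^t)|+|\sigma^0|\Big).
\end{equation}
By \eqref{match0} and Theorem \ref{height}, $\mu^t-\bar\mu=O(1/L)$. Green's
formula gives $u=\bar u+O(1)$ on $M_0$, so
$f_i\le C\epsilon^{\mu_i^1}\le C\epsilon^\theta$ there. Thus \eqref{mean} and
Lemma \ref{rough} imply
\begin{equation}\label{first}
\eta=O(1/L),\qquad v=V+O(1)\ \text{ for }|y|\le R,\qquad
f_i=O(\epsilon^{m_i-2})\ \text{ on }M_0 .
\end{equation}

We now refine the comparison of $v$ with $V$. Let
$$
\omega=\epsilon+\tau L^2,\qquad \cR=\frac{\eta^2}L+\omega^2 .
$$
Note that $\omega^2=o(\tau)$ if $m<4$ and $\omega^2=O(\epsilon^2)$ if $m=4$. Note
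also that
\begin{equation}\label{absorb}
(\eta+\omega)\tau L+\omega\eta^2\le C\cR,
\end{equation}
because $\eta\tau L\le\eta^2/L+\tau^2L^3$. From $e^V\le C(1+|y|)^{-m}$ we get
\begin{equation}\label{ints}
\big\|\epsilon|y|\chi e^V\big\|_*\le C\omega,\qquad
\big\|\min(\epsilon^2|y|^2,1)e^V\big\|_*\le C\tau L,\qquad
\int\epsilon^2|y|^2\chi e^V\le C\tau .
\end{equation}

\begin{prop}\label{comp}
We have $|\beta^t-\beta|\le C(\eta+\tau L)$. For $|y|\le R$ the function
$\xi=v-V-\psi(\epsilon_ty)$ satisfies
$$
|\xi(y)|\le C(\eta+\omega)\ell(y),\qquad |\xi(y)-\xi(-y)|\le C(\eta^2+\omega)\ell(y).
$$
\end{prop}

\pf{Proposition \ref{comp}}
Let $c=\beta^t-\beta$, $w=\chi e^v-e^V$ and $\nu=|c|+\|w\|_*$. By dominated
convergence $\nu\to0$. By \eqref{repv}, $\xi=c+\cK w$. We use this formula to
extend $\xi$ to $\R^2$, so that $|\xi|\le C\nu\ell$ everywhere.

For $|y|\le R$, $\xi$ is bounded by \eqref{first}, and we expand the exponential.
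For $|y|>R$ we use $|1+\xi_i|\le2+\xi_i^2$. The result is
\begin{align*}
E:=w-e^V\xi&=e^V\big(\chi e^{\xi+\psi(\epsilon_ty)}-1-\xi\big)\\
&=\epsilon_t\,\big(y\cdot\nabla\psi(0)\big)\chi e^V
+O\big(\nu^2\ell^2+\min(\epsilon^2|y|^2,1)\big)e^V .
\end{align*}
By \eqref{ints}, the first term, which is odd, has norm $O(\omega)$, and the
second has norm $O(\nu^2+\tau L)$. Next, $\int w=2\pi(\sigma^t-\sigma)=O(\eta)$.
Some $u_{i_0}$ has a maximum at $p_t$, so $\nabla\xi_{i_0}(0)=O(\epsilon)$. Some
$v_{i_1}(0)$ is zero. For large $k$ this forces $V_{i_1}(0)=0$, so
$\xi_{i_1}(0)=0$.

Lemma \ref{lin} gives $\nu\le C(\eta+\omega+\nu^2)$, whence
$\nu\le C(\eta+\omega)$. The lemma also applies separately to the even and the
odd parts of $(\xi,w,E)$, and the constant $c$ belongs to the even part. This
gives
$$
|c|\le C(\eta+\nu^2+\tau L)\le C(\eta+\tau L),\qquad
\|w^{\rm odd}\|_*\le C(\omega+\nu^2)\le C(\omega+\eta^2),
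$$
which proves the proposition. \done

Let $U(x)=\epsilon_t^{-2}e^{V(x/\epsilon_t)}$. This function is radial, and
$F=Ue^{\psi}e^{\xi(x/\epsilon_t)}$.

\begin{lem}\label{mom}
Let $\Theta$ be a function on $B_t$ with $|\Theta(x)-\zeta\cdot x|\le C|x|^2$ for
a vector $|\zeta|\le C$. Then
$$
\int_{B_t}\Theta U_i=O(\tau),\qquad
\int_{B_t}\Theta F_i=\int_{B_t}\Theta e^{\psi_i}U_i+O(\cR)=O(\tau+\eta^2).
$$
\end{lem}

\pf{Lemma \ref{mom}}
The first claim follows from symmetry and \eqref{ints}. It applies to
$\Theta e^{\psi_i}=\zeta\cdot x+O(|x|^2)$ as well. It remains to integrate this
function against $U_i(e^{\xi_i}-1)$. The linear term sees only the odd part of
$e^{\xi_i}$. As $\xi$ is bounded, Proposition \ref{comp} and \eqref{ints} bound
its contribution by $C\omega(\eta^2+\omega)$. They bound the contribution of the
quadratic term by $C(\eta+\omega)\tau L$. Both are $O(\cR)$ by \eqref{absorb}.
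\done

Lemma \ref{mom} has two consequences. First, by \eqref{poh}, \eqref{mean} and
\eqref{quad},
\begin{equation}\label{small}
|P(\sigma^t)|+|\bar\mu-\mu|+|\ip\mu{\mu^t-\mu}|\le C(\tau+\eta^2).
\end{equation}
Second, in \eqref{Psi} we may replace $f1_{B_s}$ by the point mass $2\pi\sigma^s$
at $p_s$, with an error $O(\tau+\eta^2)$. Indeed, on $B_s$ the kernel and its
$x$-derivatives are smooth in $z$, and we apply the lemma to their increments
from $z=p_s$. By \eqref{first}, $M_0$ contributes $O(\tau)$. Replacing also
$\sigma^s$ by $\sigma$, we obtain
\begin{equation}\label{Psi2}
\big\|\Psi-\bar u-\log\rho^k-\phi-\cH^t\big\|_B\le C(\eta+\tau).
\end{equation}

\pf{Theorem \ref{mass}}
Insert \eqref{Psi2} and the estimate for $\beta^t-\beta$ into
$\beta^t=\Psi(0)+L_t\mu^t$. Since $L_t-L$ is bounded,
\begin{equation}\label{match}
L(\mu^t-\mu)+L_t\mu+H^t=\beta-\bar u-\log\rho^k+O(\eta+\tau L).
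\end{equation}
Subtract the mean over $t$, and let $\bar L$ be the mean of the $L_t$. By
\eqref{small} and $L\eta^2\le C\eta$, both $L(\bar\mu-\mu)$ and
$L\ip\mu{\mu^t-\mu}$ are $O(\eta+\tau L)$. So the components in $\mu^\perp$ and
along $\mu$ read
$$
L(\mu^t-\mu)=-X^t+O(\eta+\tau L),\qquad
L_t-\bar L=-\frac{\ip\mu{H^t-\bar H}}\kappa+O(\eta+\tau L).
$$
The first relation gives
\begin{equation}\label{eta}
\eta\le C\big(\sqrt\cE/L+\tau\big),
\end{equation}
and substituting this back proves both formulas. The last assertion follows
because $\sum_tX^t=0$, so that $\max_{s,t}|X^t-X^s|$ is comparable to $\sqrt\cE$.
\done

\pf{Theorem \ref{loc}}
The right side of \eqref{poh2} is $O(\tau)$. Lemma \ref{mom}, applied to the
components of $\nabla\psi_i-\nabla\psi_i(0)$, gives
$\sum_i\sigma_i^t\nabla\psi_i(0)=O(\tau+\eta^2)$. Now use \eqref{Psi2},
$\sigma^t=\sigma+O(\eta)$ and \eqref{eta}. \done

\section{The leading terms}

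By Theorem \ref{mass} and the inequality $\tau\sqrt\cE/L\le\cE/L^3+\tau^2L$, the
variance in \eqref{var} equals $-\cE/L^2+O(\cE/L^3+\tau^2L)$. Therefore
\begin{equation}\label{var2}
\Lambda_I(\rho^k)=-\frac{\cE}{L^2}+\frac1N\sum_tP(\sigma^t)-2\bar\mu\cdot\sigma^0
+O\Big(\frac\cE{L^3}+\omega^2\Big).
\end{equation}
By \eqref{eta}, $\cR\le C(\cE/L^3+\omega^2)$. So errors of size $O(\cR)$ are
allowed in both theorems.

Fix $t$, let $\hat\psi=\phi+\cH^t-H^t$, and let $J_i(r)$ be the mean of
$e^{\hat\psi_i}$ over the circle $|x|=r$. By Taylor's formula,
\begin{equation}\label{J}
J_i(0)=1,\qquad J_i'(r)=\frac r2\,\Delta e^{\hat\psi_i}(0)+O(r^2).
\end{equation}
In \eqref{poh} we replace $F$ by $Ue^\psi$, using Lemma \ref{mom} in the interior
and Proposition \ref{comp} on the boundary. We then replace $\psi$ by $\hat\psi$,
which costs $O((\eta+\tau)\tau)$ by \eqref{Psi2} and the first claim of Lemma
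\ref{mom}. In view of \eqref{absorb}, the outcome is
\begin{equation}\label{P}
P(\sigma^t)=2\sum_i\Big(r_0^2U_i(r_0)J_i(r_0)-\int_0^{r_0}U_iJ_i'\,r^2dr\Big)+O(\cR).
\end{equation}

\pf{Theorem \ref{lead1}}
By \eqref{tail}, $\epsilon_t^{2-m}U_i(r)$ is at most $Cr^{-m}$. It tends to
$e^{\beta_i}r^{-m}$ if $i\in I_1$, and to $0$ otherwise. Since $|J_i'|\le Cr$ and
$m<4$, dominated convergence applies in \eqref{P}. Integration by parts gives
$$
r_0^{2-m}J_i(r_0)-\int_0^{r_0}J_i'\,r^{2-m}dr
=\lim_{\delta\to0}\Big(\delta^{2-m}-(m-2)\int_\delta^{r_0}J_i\,r^{1-m}dr\Big),
$$
because $J_i(\delta)=1+O(\delta^2)$. For $i\in I_1$ we have
$W_i\,dV_g=e^{H_i^t}|x|^{-m}e^{\hat\psi_i}dx$ on $B_t$. Hence, up to
$o(\tau)+O(\cR)$,
$$
P(\sigma^t)=2\sum_{i\in I_1}\epsilon_t^{m-2}e^{\beta_i-H_i^t}\lim_{\delta\to0}
\Big(\delta^{2-m}e^{H_i^t}-\frac{m-2}{2\pi}\int_{\delta<|x|<r_0}W_i\,dV_g\Big).
$$
The disk $|x|<\delta$ may be replaced by the geodesic disk $B(p_t,\delta)$, since
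this changes the integral by $O(\delta^{4-m})$.

By \eqref{match} and \eqref{absorb}, for $i\in I_1$ and every $t$,
$$
\epsilon_t^{m-2}e^{\beta_i-H_i^t}=\rho_i^ke^{\bar u_i}+O(\cR)
=\epsilon^{m-2}e^{\beta_i-H_i^1}+O(\cR).
$$
On $M_0$, Green's formula and Theorem A give
$f_i=\rho_i^ke^{\bar u_i}W_i(1+o(1))$ uniformly for $i\in I_1$. The other
components are $o(\tau)$ there by \eqref{first}. Thus, up to $o(\tau)+O(\cR)$,
$$
-2\bar\mu\cdot\sigma^0=-\frac{2\epsilon^{m-2}}N\sum_{i\in I_1}e^{\beta_i-H_i^1}\,
\frac{m-2}{2\pi}\int_{M_0}W_i\,dV_g .
$$
Inserting these formulas into \eqref{var2} proves the theorem. \done

\pf{Theorem \ref{lead2}}
Now $\sigma^0$, $\omega^2$ and the boundary term in \eqref{P} are
$O(\epsilon^2)$. By \eqref{tail},
$$
\int_0^{r_0}U_i\,r^3dr=e^{\beta_i}\epsilon_t^2L+O(\epsilon^2),\qquad
\int_0^{r_0}U_i\,r^4dr=O(\epsilon^2).
$$
Since $\Delta_gG^*(\cdot,p_s)=1$ and $\Delta\phi(0)=-2K(p_t)$, we have
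$$
\Delta e^{\hat\psi_i}(0)=\Delta\hat\psi_i(0)+|\nabla\hat\psi_i(0)|^2=4e^{-\beta_i}b_{it}.
$$
So \eqref{J} and \eqref{P} give
$P(\sigma^t)=-4\sum_ib_{it}\epsilon_t^2L+O(\epsilon^2+\cR)$, and \eqref{var2}
finishes the proof. \done

\pf{Theorem \ref{alt}}
The $X^t$ are now fixed $C^1$ functions of $p=(p_1,\dots,p_N)$. So $\cE$
converges to its value $\cE^*$ at $p^*=\lim p$. If $\cE^*>0$, Theorems
\ref{lead1} and \ref{lead2} give $L^2\Lambda_I(\rho^k)\to-\cE^*$, which is
impossible when $\Lambda_I(\rho^k)\ge0$. Let $\cE^*=0$. By the symmetry of $G$,
$\nabla_{p_t}\mathcal F=\sum_i\rho_i\nabla\cH_i^t(p_t)$. Nondegeneracy and
Theorem \ref{loc} then give
$$
\sqrt\cE\le C\operatorname{dist}(p,p^*)\le C|\nabla\mathcal F(p)|\le C\big(\sqrt\cE/L+\tau\big),
$$
whence $\sqrt\cE\le C\tau$. \done

\section{Counterexamples}

Let $n=N=2$ and $A=A^{-1}=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
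This matrix satisfies $(H1)$ and $(H2)$, and
$P(\sigma)=8-2(\sigma_1-2)(\sigma_2-2)$. So $\Gamma_2$ consists of the points
$4\pi\sigma(\alpha)$, $\alpha\in\R$, where
$$
\sigma(\alpha)=(2+2e^{-\alpha},\,2+2e^\alpha),\qquad \mu(\alpha)=(2e^\alpha,\,2e^{-\alpha}).
$$
The point $Q_2$ corresponds to $\alpha=0$. Let $V^\alpha$ be the solution of
\eqref{entire} with masses $\sigma(\alpha)$. Its initial value depends
continuously on $\alpha$ (\cite{LZ1}; see also \cite[Section 2]{LZ2}). The
increasing function $-r(V_i^\alpha)'$ therefore exceeds $2+\theta$ from a fixed
radius on, locally uniformly in $\alpha$. Integrating the radial equation, we
find with the same uniformity that
\begin{equation}\label{unif}
V_i^\alpha(r)=-(\mu_i(\alpha)+2)\log(1+r)+O(1).
\end{equation}

\pf{Theorem \ref{ex}}
Fix $\rho=4\pi\sigma(\alpha)$.

\emph{Step one: a direct construction.} Take disks $B_\pm=B(p_\pm,r_0)$, with
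$2B_\pm$ disjoint, on a flat torus of area one. Given $\alpha_\pm$ with
$|\alpha_\pm-\alpha|\le1/k$, put
$$
w^\pm(x)=V^{\alpha_\pm}\big(e^k(x-p_\pm)\big)+2k .
$$
By \eqref{unif} and the radial equation, $w^\pm+k\mu(\alpha)$ is bounded in $C^4$
on $2B_\pm\setminus B_\pm$. Define $\log f=w^\pm$ on $B_\pm$. Outside the disks,
interpolate by a fixed cutoff function to the constant $-k\mu(\alpha)-(T,T)$. If
the cutoff region is thin and $T$ is large, the mass of $f_i$ outside the disks
is at most half of
$\sum_\pm\int_{\R^2\setminus B_\pm}e^{w_i^\pm}\sim e^{-k\mu_i(\alpha)}$. So
$\rho^k:=\int_Mf$ satisfies
\begin{equation}\label{rhok}
\frac{\rho_i^k}{4\pi}=\frac{\sigma_i(\alpha_+)+\sigma_i(\alpha_-)}2
-\lambda_i^ke^{-k\mu_i(\alpha)},\qquad \frac1C\le\lambda_i^k\le C,
\end{equation}
with $C$ independent of $k$ and $\alpha_\pm$.

Solve $-\Delta u=A(f-\rho^k)$. Let $h_i$ be the multiple of $f_ie^{-u_i}$ for
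which $\log h_i$ has mean zero. Then $u$ solves \eqref{sys}. The function
$\Delta\log h=\Delta\log f+A(f-\rho^k)$ equals $-A\rho^k$ on the disks and is
bounded in $C^2$ outside them. Hence $\log h$ is bounded in $C^3(M)$. These
solutions blow up at $p_\pm$, with $\epsilon\sim e^{-k}$ and local masses
$\sigma(\alpha_\pm)+O(\epsilon^{m-2})$.

Choose first $\alpha_\pm=\alpha\pm1/k$. By \eqref{rhok},
$$
\frac{\rho^k-\rho}{4\pi}=\frac{(e^{-\alpha},e^\alpha)+o(1)}{k^2},\qquad
\Lambda_I(\rho^k)=-\frac{8+o(1)}{k^2}.
$$
So \eqref{ratio} holds, and we have an example of the first kind. It does not
rely on Sections 2--4. According to \cite{HZ}, both $\Lambda_I(\rho^k)$ and
$\sigma^1-\sigma^2$ would be exponentially small in $k$. By Theorem \ref{mass},
$\cE\sim1$, so $H^1-H^2$ does not tend to zero either.

For the second kind we may assume $\alpha<0$, by exchanging the components. Put
$\tau_k=e^{-k\mu_1(\alpha)}\sim\epsilon^{m-2}$ and
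$\alpha_\pm=\alpha-c\tau_k\pm c\sqrt{\tau_k}$. Then \eqref{rhok} gives
$$
\frac{\rho^k-\rho}{4\pi\tau_k}
=\Big(e^{-\alpha}(2c+c^2)-\lambda_1^k,\ -e^\alpha(2c-c^2)\Big)+o(1).
$$
For a small fixed $c>0$ both entries are negative and bounded away from zero. So
\eqref{ratio} holds and $\rho^k\in\cO_1$. The local masses differ by a quantity
of order $\sqrt{\tau_k}$, and Theorem \ref{mass} gives $\cE/L^2\sim\tau_k$.

\emph{Step two: fixed coefficients.} Let $M$ be the round sphere of area one. Let
$h_2=1$, and let $h_1$ be smooth, positive and rotationally invariant, with
different values at the two poles. In stereographic coordinates each hemisphere
is $\{r\le1\}$, with $e^\phi=\pi^{-1}(1+r^2)^{-2}$.

Let $(\alpha_+,\alpha_-,\lambda,s)$ be near $z_0=(\alpha,\alpha,1,0)$. Put
$\rho(s)=\rho+2\pi s(1,1)$, $L_+=k$ and $L_-=\lambda k$. On the two hemispheres,
labelled $\pm$, solve the radial equations
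$$
ru'=-AS+A\rho(s)\int_0^re^\phi\,r\,dr,\qquad
S=\int_0^rF\,r\,dr,\qquad F=\rho(s)he^{u+\phi},
$$
with $\log F_i(0)=V_i^{\alpha_\pm}(0)+2L_\pm$. Since $u'\le Cr$, the solutions
$u^\pm$ exist up to $r=1$. After rescaling by $e^{-L_\pm}$, $\log F$ converges to
$V^{\alpha_\pm}$ on compact sets. As $S$ is increasing, the components of $AS$
exceed $2+\theta$ from a fixed rescaled radius on. So the rescaled densities are
$O((1+|y|)^{-2-\theta})$. It follows that
$$
S^\pm(1)\to\sigma(\alpha_\pm),\qquad u^\pm(1)/L_\pm\to-\mu(\alpha_\pm),
$$
uniformly in the parameters.

The two pieces join to a solution of \eqref{sys} whenever the continuous map
$$
\Phi_k=\Big(\frac{u^-(1)-u^+(1)}k,\ \ S^+(1)+S^-(1)-\frac{\rho(s)}{2\pi}\Big)\in\R^4
$$
vanishes. Indeed, the second condition matches the normal derivatives on the
equator, and it also says that $\int_Mh_ie^{u_i}dV_g=1$. As $k\to\infty$,
$\Phi_k$ converges uniformly to
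$$
\Big(\mu(\alpha_+)-\lambda\mu(\alpha_-),\ \
\sigma(\alpha_+)+\sigma(\alpha_-)-2\sigma(\alpha)-s(1,1)\Big).
$$
This map has a nondegenerate zero at $z_0$, because $\mu'(\alpha)$ is not
parallel to $\mu(\alpha)$ and $\sigma'(\alpha)$ is not parallel to $(1,1)$. By
Brouwer's degree, $\Phi_k$ has a zero tending to $z_0$.

We obtain solutions which blow up at the two poles, with $\rho^k=\rho(s_k)$, so
that \eqref{hyp} holds. By symmetry the Green's function terms cancel in the
limit of $H^1-H^2$. This limit is a nonzero multiple of $(1,0)$, which is not
parallel to $\mu$. Hence $\cE\sim1$. Theorems \ref{mass}--\ref{lead2} give
$|\sigma^1-\sigma^2|\sim L^{-1}$ and $-\Lambda_I(\rho^k)\sim L^{-2}$. In
particular $s_k>0$, and \eqref{ratio} holds. \done

\end{document}
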